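\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Sharp existence ranges for critical fractional problems]{Sharp existence ranges for critical problems with the spectral fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of $(-\Delta)^{\alpha/2}u=\lambda u^q+u^{\frac{N+\alpha}{N-\alpha}}$ with zero Dirichlet data. For $q<1$ and every $\alpha$ we obtain two solutions below the extremal parameter and exactly one at it. For $q=1$ we treat the critical dimensions $\alpha<N<2\alpha$. In balls, boxes and circular cylinders a solution exists if and only if $\lambda^*<\lambda<\lambda_1$, where $\lambda^*$ is the value at which the Robin function vanishes at the centre. The proof includes $\alpha=2$, and so confirms the conjectured threshold for the Brezis--Nirenberg problem in a cube. For $q>1$ we find the exact range of exponents for which a convex domain carries a solution for every $\lambda>0$.
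\end{abstract}

\maketitle

\section{Introduction}

Brezis and Nirenberg \cite{BN} found that the solvability of $-\Delta u=\lambda u+u^{\frac{N+2}{N-2}}$, with $u>0$ in $\Omega$ and $u=0$ on $\partial\Omega$, depends on the dimension. If $N\ge4$, every $\lambda\in(0,\lambda_1)$ gives a solution. In a ball of $\R^3$ there is a solution exactly when $\lambda_1/4<\lambda<\lambda_1$. For other domains of $\R^3$, Druet \cite{D} proved a conjecture of Brezis \cite{B}: \emph{minimizing} solutions exist precisely when the Robin function of $-\Delta-\lambda$ is negative somewhere. This does not exclude solutions of higher energy. For the cube, the exact threshold has been conjectured and studied numerically, see \cite{BHW} and also \cite{BH}. Concave perturbations were treated by Ambrosetti, Brezis and Cerami \cite{ABC}.

After the work of Tan \cite{T} on $\alpha=1$, Barrios, Colorado, de Pablo and S\'anchez \cite{BCPS} studied
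$$
(P_\lambda)\quad\left\{\begin{array}{ll}
(-\Delta)^{\alpha/2}u=f_\lambda(u):=\lambda u^q+u^p,\quad u>0&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega,\end{array}\right.
\qquad p=\frac{N+\alpha}{N-\alpha},
$$
for the spectral fractional Laplacian, with $\lambda>0$ and $0<q<p$. For $q<1$, $\alpha<2$ and smooth $\Omega$ they proved that there is $\Lambda\in(0,\infty)$ such that $(P_\lambda)$ has a minimal solution $u_\lambda$ for $\lambda\le\Lambda$ and no solution for $\lambda>\Lambda$. They found a second solution when $\alpha\ge1$. For $q=1$ they showed that the existence range is $(0,\lambda_1)$ if $N\ge2\alpha$, and left $\alpha<N<2\alpha$ open.

Later work mostly concerns related operators. Ortega \cite{O} considered mixed boundary conditions with $\alpha>1$. For the integral fractional Laplacian, two solutions were obtained in \cite{BCSS}, low dimensions were studied in \cite{SV}, and De Nitti and K\"onig \cite{DK} proved the analogue of Druet's theorem, which again concerns minimizers. We know of no earlier result, for either fractional operator, that gives the exact range for \emph{all} positive solutions in a critical dimension.

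Throughout, $\Omega\subset\R^N$ is a bounded Lipschitz domain, $0<\alpha\le2$ and $\alpha<N$. We call $\Omega$ \emph{strictly star-shaped} if, after a translation, $\Omega=\{m<1\}$ with $m$ Lipschitz, positively homogeneous of degree one and positive off the origin. Convex domains have this property. A \emph{product of balls} is a domain $B_1\times\dots\times B_l$, where $B_j\subset\R^{n_j}$ is a ball of any radius centred at $0$. The Robin function $\phi_\lambda$ and the number $\lambda^*\in(0,\lambda_1)$ are defined in Section~\ref{s2}.

\begin{Theorem}\label{T1}
Let $0<q<1$, $0<\alpha<2$, and let $\Omega$ be smooth. Then $(P_\lambda)$
\begin{enumerate}
\item has at least two solutions for every $0<\lambda<\Lambda$;
\item has exactly one solution for $\lambda=\Lambda$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{T2}
Let $q=1$ and $\alpha<N<2\alpha$.
\begin{enumerate}
\item $(P_\lambda)$ has a solution for $\lambda^*<\lambda<\lambda_1$, and none for $\lambda\ge\lambda_1$.
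\item If $\Omega$ is strictly star-shaped, there is no solution for small $\lambda>0$.
\item If $\Omega$ is a product of balls, there is a solution if and only if $\lambda^*<\lambda<\lambda_1$. In this case $\lambda^*$ is the unique zero of $\lambda\mapsto\phi_\lambda(0)$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{T3}
Let $1<q<p$.
\begin{enumerate}
\item If $q>p-2$, that is $N>\alpha\frac{q+3}{q+1}$, then $(P_\lambda)$ has a solution for every $\lambda>0$.
\item If $q\le p-2$, there is a solution for large $\lambda$. If moreover $\Omega$ is strictly star-shaped, there is none for small $\lambda>0$.
\end{enumerate}
\end{Theorem}

The main result is Theorem~\ref{T2}-(3). It covers intervals, discs, rectangles, three-dimensional balls, boxes and circular cylinders. To our knowledge it is new for boxes and cylinders even when $\alpha=2$. In the proof, the ODE argument of \cite{BN} is replaced by a monotonicity property of the Green function under dilations, which we derive from the heat kernel. The existence parts of Theorems~\ref{T2} and~\ref{T3} follow the known schemes of \cite{BN,B,BCPS}, and are included to complete the picture.

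Theorem~\ref{T3} also corrects \cite[Theorem 1.3]{BCPS}, whose arXiv version asserts existence for all $\lambda>0$ when $N>\alpha(1+1/q)$. That assertion fails in convex domains for $\frac{\alpha}{N-\alpha}<q\le p-2$, for instance when $N=2$, $\alpha=3/2$ and $q=4$.

We expect Theorem~\ref{T2}-(3) to hold in every centrally symmetric convex domain, but we have not been able to prove this; see Remark~\ref{open}. Some geometric hypothesis is needed, since for $\alpha=2$ an annulus carries a radial solution for every $\lambda<\lambda_1$.

\textsc{Organization of the paper.} Section~\ref{s2} contains the functional setting and an existence criterion. Theorem~\ref{T1} is proved in Section~\ref{s3}, and Theorems~\ref{T2} and~\ref{T3} in Section~\ref{s4}. The results on regularity, symmetry and heat kernels that are used along the way are proved in Section~\ref{s5}.

\section{Preliminaries and functional setting}\label{s2}

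Put $s=\alpha/2$ and $\nu=N-\alpha$. Let $A=(-\Delta)^s$ be the spectral power of the Dirichlet Laplacian. Let $(\lambda_1,\varphi_1)$ be its first eigenpair, with $\varphi_1>0$, and write $\lambda_1=\rho_1^s$. Solutions are understood weakly in $H=H_0^{\alpha/2}(\Omega)$, with norm $\|v\|=\|A^{1/2}v\|_2$. Since $A$ generates a Markov semigroup, $\|v^+\|^2\le\langle v,v^+\rangle_H$ for $v\in H$.

Let $k_t(x,y)$ be the Dirichlet heat kernel of $\Omega$, and let $\gamma_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. For $0\le\lambda<\lambda_1$, the Neumann series shows that $G_\lambda=(A-\lambda)^{-1}$ has the kernel
\begin{equation}\label{green}
G_\lambda(x,y)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}E(t)k_t(x,y)\,dt,\qquad
E(t)=\Gamma(s)\sum_{j\ge0}\frac{\lambda^jt^{sj}}{\Gamma(sj+s)}.
\end{equation}
Here $E(t)=1+O(t^s)$ as $t\to0$, and $E(t)=O(e^{bt})$ as $t\to\infty$ for some $b<\rho_1$. We write $G=G_0$. Then
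$$
0<G(x,y)\le\Psi(x-y),\qquad \Psi(x):=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\gamma_t(x)\,dt=c|x|^{-\nu},
$$
and $G$ maps bounded functions to continuous functions vanishing on $\partial\Omega$. By Lemma~\ref{bounded}, every solution of $(P_\lambda)$ is of this kind.

On compact subsets of $\Omega\times\Omega$ we have $0\le\gamma_t(x-y)-k_t(x,y)\le Ce^{-c/t}$. Hence the regular part $K_\lambda(x,y)=\Psi(x-y)-G_\lambda(x,y)$ is continuous in $\Omega\times\Omega$ if $\lambda=0$ or $N<2\alpha$. For $N<2\alpha$ the Robin function is
\begin{equation}\label{robin}
\phi_\lambda(x)=K_\lambda(x,x)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\big(\gamma_t(0)-E(t)k_t(x,x)\big)\,dt .
\end{equation}
It is continuous and strictly decreasing in $\lambda$, and it tends to $-\infty$ as $\lambda\to\lambda_1$. Since $k_t(x,x)\le\min\{\gamma_t(0),Ce^{-\rho_1t}\}$, we have $\phi_\lambda\ge c-C\lambda$ in $\Omega$ for small $\lambda$. Therefore
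$$
\lambda^*:=\inf\{\lambda:\ \phi_\lambda(x)<0\mbox{ for some }x\in\Omega\}\in(0,\lambda_1).
$$

Let $S$ be the sharp Sobolev constant of $\R^N$, so that $\|v\|^2\ge S\|v\|_{p+1}^2$ on $H$. By \cite{L}, a suitable multiple $U_\varepsilon$ of $\varepsilon^{\nu/2}(\varepsilon^2+|x|^2)^{-\nu/2}$ satisfies
$$
U_\varepsilon=\Psi*U_\varepsilon^p,\qquad \int_{\R^N}U_\varepsilon^{p+1}=S^{N/\alpha},\qquad\int_{\R^N}U_\varepsilon^p=C\varepsilon^{\nu/2}.
$$
Put $c^*=\frac\alpha{2N}S^{N/\alpha}$.

In the rest of this section $g(x,t)$ is continuous, vanishes for $t\le0$, and for every $\delta>0$ satisfies
\begin{equation}\label{g}
t^p\le g(x,t)\le(1+\delta)t^p+C_\delta,\qquad t\ge0 .
\end{equation}
Let $\mathcal G(x,t)=\int_0^tg(x,\tau)\,d\tau$ and $J(w)=\frac12\|w\|^2-\int_\Omega\mathcal G(x,w)$. The following criterion is the argument of \cite{BN}.

\begin{Proposition}\label{MP}
Suppose that $J(w)\ge c\|w\|^2$ near $w=0$, with $c>0$, and that $\sup_{t\ge0}J(tw_0)<c^*$ for some nonzero $w_0\ge0$. Then $Aw=g(x,w)$ has a positive solution.
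\end{Proposition}

\begin{proof}
The Mountain Pass Theorem gives a Palais--Smale sequence $w_n$ at a level $c_1\in(0,c^*)$. By \eqref{g},
$$
J(w_n)-\tfrac12J'(w_n)w_n\ge\frac\alpha{4N}\int(w_n^+)^{p+1}-C.
$$
So $\int(w_n^+)^{p+1}\le C+o(\|w_n\|)$, and $w_n$ is bounded. Along a subsequence it converges weakly to a critical point $w$.

Suppose $w=0$. Then $w_n\to0$ in $L^1$. By \eqref{g}, $\|w_n\|^2$ and $\int(w_n^+)^{p+1}$ have a common limit $\ell$, and $c_1=\frac\alpha{2N}\ell$. Since $\ell>0$, the Sobolev inequality gives $\ell\ge S^{N/\alpha}$, a contradiction. Hence $w\ne0$ and $w=Gg(\cdot,w)>0$.
\end{proof}

\begin{Lemma}\label{bubble}
Assume $0\in\Omega$ and let $w_\varepsilon=G(U_\varepsilon^p)$. Then $w_\varepsilon\ge c\varepsilon^{-\nu/2}$ on $\{|x|<\varepsilon\}$ for small $\varepsilon$. If, for every $t_0>0$,
\begin{equation}\label{gain}
\varepsilon^{-\nu}\int_\Omega\Big(\mathcal G(x,t_0w_\varepsilon)-\frac{(t_0w_\varepsilon)^{p+1}}{p+1}\Big)\to\infty\quad\mbox{as }\varepsilon\to0,
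\end{equation}
then $\sup_{t\ge0}J(tw_\varepsilon)<c^*$ for small $\varepsilon$.
\end{Lemma}

\begin{proof}
We have $0<w_\varepsilon\le U_\varepsilon$. Since $K_0$ is locally bounded, $w_\varepsilon\ge U_\varepsilon-C\varepsilon^{\nu/2}$ on a fixed ball about $0$. Thus
$$
\|w_\varepsilon\|^2=\int_\Omega U_\varepsilon^pw_\varepsilon\le S^{N/\alpha},\qquad \int_\Omega w_\varepsilon^{p+1}\ge S^{N/\alpha}-C\varepsilon^\nu .
$$
Fix $t_0>0$ with $t_0^2S^{N/\alpha}<2c^*$, which takes care of $t\le t_0$. The integral in \eqref{gain} is nondecreasing in $t_0$. So for $t\ge t_0$, $J(tw_\varepsilon)$ is at most $c^*+C\varepsilon^\nu$ minus that integral.
\end{proof}

\section{Sublinear case: $0<q<1$}\label{s3}

The restriction $\alpha\ge1$ in \cite{BCPS} comes from separating solutions in the $C^1$ topology. We avoid boundary estimates by using the convexity of $\tau\mapsto\log f_\lambda(e^\tau)$. We start with three standard tools; for the second, compare \cite{BK}.

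\begin{Lemma}\label{tools}
\begin{enumerate}
\item If $V,\xi$ are positive and continuous in $\Omega$ and $G(V\xi)\le\kappa\xi$, then $\int V\varphi^2\le\kappa\|\varphi\|^2$ for all $\varphi\in H$.
\item If $v,w\in H$ are positive and continuous, $Av\ge\lambda v^q$ and $Aw\le\lambda w^q$, then $w\le v$.
\item If $z$ is positive and bounded and $Gf_\lambda(z)\le z$, then $(P_\lambda)$ has a solution $u\le z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By truncation we may assume $V$ bounded. Schur's test with the weight $V^{1/2}\xi$ gives $\|V^{1/2}GV^{1/2}\|_{L^2\to L^2}\le\kappa$, which is equivalent to the claim.

(2) Let $\varphi=(w-v)^+$. Using (1) with $V=\lambda v^{q-1}$ and $\xi=v$,
$$
\|\varphi\|^2\le\lambda\int(w^q-v^q)\varphi\le q\lambda\int v^{q-1}\varphi^2\le q\|\varphi\|^2 .
$$
So $\varphi=0$.

(3) The iterates $z_0=z$, $z_{n+1}=Gf_\lambda(z_n)$ decrease, and $Az_n\ge\lambda z_n^q$ for $n\ge1$. By (2) they stay above a fixed small multiple of $\varphi_1$. Their limit is a solution.
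\end{proof}

\begin{Proposition}\label{stable}
For $0<\lambda<\Lambda$ there is $\kappa<1$ such that $\int f_\lambda'(u_\lambda)\varphi^2\le\kappa\|\varphi\|^2$ for all $\varphi\in H$.
\end{Proposition}

\begin{proof}
Write $u=u_\lambda$ and $f=f_\lambda$. Let $z=\theta u_\Lambda$, with $\theta<1$ and $\Lambda\theta^{1-q}>\lambda$. Then
$$
Az=\Lambda\theta^{1-q}z^q+\theta^{1-p}z^p\ge e^\delta f(z)
$$
for some $\delta>0$. By Lemma~\ref{tools}-(3) and minimality, $u\le z$. Since $z$ is bounded, $Az\le Cz^q$. Applying Lemma~\ref{tools}-(2) to $u$ and a small multiple of $z$ gives $z\le Cu$. Hence $\eta=\log(z/u)$ is nonnegative and bounded.

For fixed $x$, the measure $d\pi=G(x,y)f(u(y))\,dy/u(x)$ has mass one, and $e^{\eta(x)}\ge e^\delta\int f(z)/f(u)\,d\pi$. Jensen's inequality and the convexity of $\log f(e^\tau)$ give
$$
\eta(x)\ge\delta+\int\log\frac{f(z)}{f(u)}\,d\pi\ge\delta+\int\frac{uf'(u)}{f(u)}\,\eta\,d\pi .
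$$
So $\xi=u\eta$ is positive, and $G(f'(u)\xi)\le\xi-\delta u\le(1-\delta/\sup\eta)\,\xi$. Now apply Lemma~\ref{tools}-(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}-(1)]
As in \cite{ABC}, we look for a solution $u+w$ with $u=u_\lambda$ and $w>0$. The function $g(x,t)=f_\lambda(u+t^+)-f_\lambda(u)$ satisfies \eqref{g}. Since $t^q$ is concave and $u$ is bounded, for each $\delta>0$ we have
$$
g(x,t)\le f_\lambda'(u)t+\delta t+C_\delta t^p,\qquad t\ge0 .
$$
By Proposition~\ref{stable}, $J(w)\ge c\|w\|^2$ near $0$.

For $t\ge u$,
$$
g(x,t)-t^p\ge p\int_0^u\big((t+\tau)^{p-1}-\tau^{p-1}\big)d\tau\ge p(1-2^{1-p})\,u\,t^{p-1}.
$$
Hence $\mathcal G(x,t)-t^{p+1}/(p+1)\ge ct^p$ for $x$ near $0\in\Omega$ and $t\ge2\|u\|_\infty$. The integral in \eqref{gain} is therefore at least $c\varepsilon^{N-p\nu/2}=c\varepsilon^{\nu/2}$. Lemma~\ref{bubble} and Proposition~\ref{MP} give $w$.
\end{proof}

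\begin{proof}[Proof of Theorem~\ref{T1}-(2)]
Let $u=u_\Lambda$ and $f=f_\Lambda$, and suppose $v\ne u$ is another solution. Then $v\ge u$, and $v-u=G(f(v)-f(u))>0$ in $\Omega$. Put $z=\sqrt{uv}$ and $h=\sqrt{f(u)f(v)}$. The Cauchy--Schwarz inequality gives both $Gh\le z$ and $h>f(z)$ in $\Omega$.

For $1<t<2$ let $\lambda=\Lambda t^{(1-q)/2}>\Lambda$. Then
$$
f_\lambda(tz)-tf(z)=t\big[\Lambda(t^{-(1-q)/2}-1)z^q+(t^{p-1}-1)z^p\big]\le(t-1)(Cz^p-cz^q),
$$
with $c,C>0$ independent of $t$. The right-hand side is negative outside a fixed compact subset of $\Omega$. On that subset $h-f(z)$ has a positive minimum. So for $t$ close to $1$ we get $f_\lambda(tz)\le th$ in $\Omega$, and hence $Gf_\lambda(tz)\le tz$. Lemma~\ref{tools}-(3) gives a solution for some $\lambda>\Lambda$, a contradiction.
\end{proof}

\section{Linear and superlinear cases}\label{s4}

The nonexistence results rest on an inequality of Pohozaev type that involves no boundary derivatives.

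\begin{Lemma}\label{poh}
Let $N<2\alpha$, let $\Omega$ be strictly star-shaped, and let $0\le\mu<\lambda_1$. Let $f\in C^1[0,\infty)$ be strictly increasing and unbounded, with $f(0)=0$, and put $\Phi(t)=\int_0^tf$. Suppose $u>0$ is bounded and $u=G_\mu F$, where $F=f(u)$. For $R\ge1$ set
$$
P(R)=\iint_{\Omega\times\Omega}R^{-\nu}G_\mu(x/R,y/R)F(x)F(y)\,dx\,dy .
$$
Then
$$
\limsup_{R\downarrow1}\frac{P(R)-P(1)}{R-1}\le2N\int_\Omega\Phi(u)-\nu\int_\Omega uf(u).
$$
\end{Lemma}

\begin{proof}
Extend $u$ and $F$ by zero. Let $F_R=F(R\,\cdot)$, which vanishes outside $\Omega$. With $(\cdot,\cdot)$ the $L^2$ product,
$$
R^{-N-\alpha}P(R)=(F_R,G_\mu F_R)=(F,u)+2(F_R-F,u)+(F_R-F,G_\mu(F_R-F)).
$$
Let $\sigma=\min\{\alpha,1\}$. Since $2\alpha>N\ge1$, we have $\sigma>1/2$. As $Au\in L^2$, interpolation between $L^2(\Omega)$ and $H_0^1(\Omega)$ gives $u\in H^\sigma(\R^N)$. Hence $F\in H^\sigma(\R^N)$, because $f$ is Lipschitz on the range of $u$. Interpolating again, $\|F_R-F\|_2\le C(R-1)^\sigma$. So the last term above is $o(R-1)$.

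Let $\Phi^*$ be the Legendre transform of $\Phi$. Then $(\Phi^*)'(F)=u$ and $\Phi^*(F)=uF-\Phi(u)$. By convexity,
$$
(F_R-F,u)\le\int\big(\Phi^*(F_R)-\Phi^*(F)\big)=(R^{-N}-1)\int\big(uF-\Phi(u)\big).
$$
The upper limit is thus at most $(N+\alpha)\int uF-2N\int(uF-\Phi(u))$, as claimed.
\end{proof}

The weak-type interpolation in the next proof is the one used in \cite{BN} for $\alpha=2$, $N=3$.

\begin{Proposition}\label{small}
Let $N<2\alpha$ and $1\le q\le p-2$, and let $\Omega$ be strictly star-shaped. Then $(P_\lambda)$ has no solution for small $\lambda>0$.
\end{Proposition}

\begin{proof}
Let $u$ be a solution, $F=f_\lambda(u)$ and $M=\int F$. Take $\mu=0$ in Lemma~\ref{poh}. By scaling, $P(R)=(F,G^{R\Omega}F)$, where $G^{R\Omega}$ is the Green operator of $R\Omega$. We claim that
\begin{equation}\label{low}
P(R)-P(1)\ge c(R-1)M^2,\qquad 1<R<2,
\end{equation}
with $c>0$ independent of $u$ and $\lambda$.

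For $\tau\ge0$ let $a(v,w)=\int(\nabla v\cdot\nabla w+\tau vw)$. Let $v$ and $v_R$ solve $(-\Delta+\tau)v=F$ in $H_0^1(\Omega)$ and $H_0^1(R\Omega)$ respectively. Then $(F,v_R-v)=a(v_R-v,v_R-v)\ge0$.

For $\tau\le1$, let $\psi$ solve $(-\Delta+\tau)\psi=0$ in $\Omega$ with $\psi=1$ on $\partial\Omega$. Comparison with a multiple of $\cosh(\sqrt\tau x_1)$ gives $\psi\ge c$ in $\Omega$. Extend $\psi$ to $R\Omega\setminus\Omega$ by $(R-m)/(R-1)$. Then $\psi\in H_0^1(R\Omega)$, $a(\psi,\psi)\le C/(R-1)$, and $a(v_R-v,\psi)=(F,\psi)\ge cM$. By Cauchy--Schwarz,
$$
(F,v_R-v)\ge c(R-1)M^2 .
$$
If $s=1$, take $\tau=0$ to get \eqref{low}. If $s<1$, use $G=\frac{\sin\pi s}\pi\int_0^\infty\tau^{-s}(-\Delta+\tau)^{-1}d\tau$ in both domains.

Lemma~\ref{poh} and \eqref{low} give
\begin{equation}\label{Mq}
cM^2\le\lambda\Big(\frac{2N}{q+1}-\nu\Big)\int u^{q+1}\le 2N\lambda\int(u^2+u^{p-1}).
\end{equation}
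Now $u\le\Psi*F$ and $2\nu<N$, so $\int u^2\le CM^2$. Also $|\{u>\tau\}|\le C(M/\tau)^{N/\nu}$ and $\int u^p\le M$. Since $p-1=2\alpha/\nu>N/\nu$, splitting at the level $1/M$ gives
$$
\int u^{p-1}\le CM^{N/\nu}\int_0^{1/M}\tau^{p-2-N/\nu}d\tau+M\int u^p\le CM^2 .
$$
So \eqref{Mq} bounds $\lambda$ from below.
\end{proof}

\subsection{Linear case}
Here $q=1$ and $N<2\alpha$, so $p>3$.

\begin{proof}[Proof of Theorem~\ref{T2}-(1),(2)]
Part (2) is Proposition~\ref{small}. Testing the equation with $\varphi_1$ excludes $\lambda\ge\lambda_1$.

Let $\lambda^*<\lambda<\lambda_1$. After a translation, $K_\lambda\le-c<0$ on $B\times B$ for some ball $B$ about $0$. Put $F=U_\varepsilon^p1_B$ and $w=G_\lambda F$. For small $\varepsilon$,
$$
\|w\|^2-\lambda\|w\|_2^2=(F,w)\ge S^{N/\alpha}-C\varepsilon^N+c\varepsilon^\nu>S^{N/\alpha}.
$$
By H\"older's inequality,
$$
\frac{\|w\|^2-\lambda\|w\|_2^2}{\|w\|_{p+1}^2}\le\frac{\|F\|_{(p+1)/p}^2}{(F,w)}\le\frac{S^{1+N/\alpha}}{(F,w)}<S .
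$$
For $g=f_\lambda(t^+)$ this means $\sup_tJ(tw)<c^*$, and Proposition~\ref{MP} applies.
\end{proof}

Now let $\Omega$ be a product of balls, and let $\mathcal O=O(n_1)\times\dots\times O(n_l)$. For $z=(x,y)\in\Omega\times\Omega$, let $\overline k_t(z)$ and $\overline G_\lambda(z)$ be the averages of $k_t(x,oy)$ and $G_\lambda(x,oy)$ over $o\in\mathcal O$. Put $D=z\cdot\nabla_z$. We call $z$ \emph{generic} if $|x_j|\ne|y_j|$ for some $j$, where $x_j,y_j\in B_j$ are the components of $x$ and $y$. Define
$$
Q(t,z)=\frac{\overline k_t(z)}{k_t(0,0)},\qquad\Pi(t)=\frac{k_t(0,0)}{\gamma_t(0)},\qquad W=E\,\Pi .
$$
Lemmas~\ref{Q}--\ref{E} below show that
\begin{equation}\label{facts}
DQ\le0,\qquad DQ+2t\,\partial_tQ\le0,\qquad W\mbox{ is log-concave}.
\end{equation}
They also show that $DQ<0$ for generic $z$ and small $t$, and that $k_t(x,x)\le k_t(0,0)$. By the last inequality and \eqref{robin}, $\phi_\lambda$ has its minimum at $0$. So $\lambda^*$ is the zero of $\lambda\mapsto\phi_\lambda(0)$.

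The key step is that the sign of $\phi_\lambda(0)$ controls the Green function in the whole domain.

\begin{Proposition}\label{key}
If $0<\lambda\le\lambda^*$, then $(D+\nu)\overline G_\lambda(z)<0$ for every generic $z$.
\end{Proposition}

\begin{proof}
Let $\omega(t)=t^{-1-\nu/2}W(t)$ and $c_0=(4\pi)^{-N/2}/\Gamma(s)$. By \eqref{green},
$$
\overline G_\lambda(z)=c_0\int_0^\infty\omega\,Q\,dt .
$$
For generic $z$, the function $Q$ and its first derivatives are $O(e^{-c/t})$ as $t\to0$ and bounded as $t\to\infty$, locally uniformly in $z$. Also $\omega$ decays exponentially at infinity. This justifies differentiating under the integral sign and integrating by parts below.

As $t\to0$, $1-\Pi$ and $\Pi'$ are exponentially small, so $W'(t)\sim ct^{s-1}$ with $c>0$. Since $s>\nu/2$, we may define
$$
T_0(t)=2\int_0^t\tau^{-\nu/2}W'(\tau)\,d\tau,\qquad T=\max\{T_0,0\}.
$$
Integrating by parts in \eqref{robin},
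$$
0\le\phi_\lambda(0)=c_0\int_0^\infty t^{-1-\nu/2}(1-W)\,dt=-\frac{c_0}\nu\,T_0(\infty).
$$
We need two properties of $T$.

First, $T'\ge T_0'$ a.e. Indeed, $W$ is log-concave, so $W'$ changes sign once, from positive to negative. Thus $T_0$ is positive on an interval $(0,t_1)$, with $t_1\le\infty$, and it is nonpositive and nonincreasing afterwards.

Second, $V:=2t\omega-T$ is nonnegative and tends to $0$ at infinity. Indeed,
\begin{equation}\label{Vp}
(2t\omega-T_0)'=-\nu\omega<0,
\end{equation}
and $2t\omega-T_0$ tends to $-T_0(\infty)\ge0$. So $2t\omega\ge T_0$, and hence $0\le V\le2t\omega$.

By the second inequality in \eqref{facts},
$$
\omega\,DQ=\frac T{2t}DQ+\frac V{2t}DQ\le\frac T{2t}DQ-V\partial_tQ .
$$
By \eqref{Vp}, $V'+\nu\omega=T_0'-T'\le0$. Integrating by parts, we obtain
$$
\frac1{c_0}(D+\nu)\overline G_\lambda\le\int_0^\infty\frac T{2t}\,DQ\,dt+\int_0^\infty(T_0'-T')\,Q\,dt .
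$$
Both integrands are nonpositive, and the first is negative for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}-(3)]
By part (1), it remains to exclude a solution $u$ with $0<\lambda\le\lambda^*$. Such a solution satisfies $u=G_\lambda F$ with $F=u^p$. Apply Lemma~\ref{poh} with $\mu=\lambda$ and $f(t)=t^p$. Since $2N/(p+1)=\nu$,
$$
\limsup_{R\downarrow1}\frac{P(R)-P(1)}{R-1}\le0 .
$$
By Lemma~\ref{sym}, $F$ is $\mathcal O$-invariant, so we may replace $G_\lambda$ by $\overline G_\lambda$ in $P(R)$. Almost every $z$ is generic. For such $z$, Proposition~\ref{key} shows that $R^{-\nu}\overline G_\lambda(z/R)$ increases with $R$. Fatou's lemma gives
$$
\liminf_{R\downarrow1}\frac{P(R)-P(1)}{R-1}\ge-\iint(D+\nu)\overline G_\lambda(x,y)\,F(x)F(y)\,dx\,dy>0,
$$
a contradiction.
\end{proof}

\begin{Remark}
In the unit ball of $\R^3$, the kernel of $(-\Delta)^{-\sigma}$ at $(0,0)$ equals $\frac12\pi^{1-2\sigma}\zeta(2\sigma-2)$ for $\sigma>3/2$. Its analytic continuation to $\sigma=s$ is $-\phi_0(0)$. So for $3/2<\alpha\le2$, the ratio $\lambda^*/\lambda_1$ is the unique root $X\in(0,1)$ of
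$$
\sum_{j\ge0}\zeta\big((j+1)\alpha-2\big)X^j=0 .
$$
For $\alpha=2$ the sum is $-\frac12\pi\sqrt X\cot(\pi\sqrt X)$, and we recover the value $1/4$ of \cite{BN}.
\end{Remark}

\begin{Remark}\label{open}
The proof works in any centrally symmetric convex domain in which \eqref{facts} holds, with $\mathcal O$ a group of isometries that preserves $\Omega$ and all solutions. The first inequality in \eqref{facts} always holds in such a domain. The main obstacle is the second, which we can prove only for products of balls.
\end{Remark}

\subsection{Superlinear case}

\begin{proof}[Proof of Theorem~\ref{T3}]
Take $g=f_\lambda(t^+)$. Since $q>1$, we have $J(w)\ge c\|w\|^2$ near $0$. The integral in \eqref{gain} is at least $c\lambda\varepsilon^{N-(q+1)\nu/2}$. This exponent is less than $\nu$ exactly when $q>p-2$. So (1) follows from Lemma~\ref{bubble} and Proposition~\ref{MP}.

For any fixed nonzero $w_0\ge0$, we have $\sup_tJ(tw_0)\to0$ as $\lambda\to\infty$. This gives existence for large $\lambda$. Finally, $1<q\le p-2$ forces $N<2\alpha$, so Proposition~\ref{small} completes the proof of (2).
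\end{proof}

\section{Regularity, symmetry \& heat kernel estimates}\label{s5}

For smooth domains the first lemma is \cite[Proposition 5.1]{BCPS}.

\begin{Lemma}\label{bounded}
Every solution $u$ of $(P_\lambda)$ is bounded.
\end{Lemma}

\begin{proof}
Write $f_\lambda(u)=au+h$, where $a=f_\lambda(u)u^{-1}1_{\{u>L\}}$ and $h$ is bounded. Since $u\in L^{p+1}$, we have $\|a\|_{N/\alpha}\to0$ as $L\to\infty$. Fix $r>\max\{p+1,pN/\alpha\}$. By the Hardy--Littlewood--Sobolev inequality, $v\mapsto G(av)$ is a contraction on both $L^{p+1}$ and $L^r$ for large $L$. Since $u=G(au)+Gh$, it follows that $u\in L^r$. Then $u\le\Psi*f_\lambda(u)$ is bounded.
\end{proof}

The next proof is the method of moving planes \cite{GNN}, in an integral form similar to \cite{CLO}.

\begin{Lemma}\label{sym}
If $q=1$ and $\Omega$ is a product of balls, every solution is $\mathcal O$-invariant.
\end{Lemma}

\begin{proof}
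Fix a unit vector $e$ in the $j$-th factor, and let $a$ be the radius of $B_j$. For $0<\tau<a$ let $\Sigma=\Omega\cap\{x\cdot e>\tau\}$. A superscript $\tau$ will denote composition with the reflection in $\{x\cdot e=\tau\}$. This reflection maps $\Sigma$ into $\Omega$. Put $F=f_\lambda(u)$, $v=e^{t\Delta}F$ and $w_\tau=u-u^\tau$.

The function $v-v^\tau$ solves the heat equation in $\Sigma$. It is nonpositive on $\partial\Sigma$, and negative on part of $\partial\Sigma$. Hence $v-v^\tau<e^{t\Delta_\Sigma}(F-F^\tau)$ in $\Sigma$. Integrate against $t^{s-1}dt/\Gamma(s)$. Since $F-F^\tau\le Cw_\tau^+$, we get
$$
w_\tau<C\,\Psi*(w_\tau^+1_\Sigma)\quad\mbox{in }\Sigma,
$$
with $C$ independent of $\tau$. This has two consequences:
\begin{itemize}
\item[(a)] if $w_\tau\le0$ in $\Sigma$, then $w_\tau<0$ in $\Sigma$;
\item[(b)] if $|\Sigma\cap\{w_\tau>0\}|$ is small enough, then $w_\tau\le0$ in $\Sigma$.
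\end{itemize}
For (b), note that $\sup_\Sigma w_\tau^+\le C|\Sigma\cap\{w_\tau>0\}|^{\alpha/N}\sup_\Sigma w_\tau^+$.

The set of $\tau\in(0,a)$ with $w_\tau\le0$ in $\Sigma$ is closed. It contains all $\tau$ near $a$ by (b), and it is open by (a), (b) and the continuity of $u$. So it is all of $(0,a)$. Letting $\tau\to0$, and then replacing $e$ by $-e$, we see that $u$ is invariant under the reflection in $e^\perp$. These reflections generate $\mathcal O$.
\end{proof}

It remains to prove \eqref{facts}. We use two results of Pr\'ekopa and Brascamp--Lieb, see \cite{BL}. Marginals, and hence convolutions, of log-concave functions are log-concave. If $\Omega$ is convex, $k_t$ is log-concave on $\Omega\times\Omega$. The exchange of paths in the next proof goes back to Karlin and McGregor \cite{KM}.

\begin{Lemma}\label{Q}
Let $\Omega$ be a product of balls.
\begin{enumerate}
\item $k_t(x,y)\le k_t(0,0)$ and $DQ\le0$. If $z$ is generic, $DQ<0$ for small $t$.
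\item $DQ+2t\,\partial_tQ\le0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) For $o\in\mathcal O$, the function $\theta\mapsto k_t(\theta x,\theta oy)$ is even and log-concave. So it is nonincreasing for $\theta\ge0$, and its derivative at $\theta=1$ vanishes only if $k_t(x,oy)=k_t(0,0)$. For generic $z$ and small $t$ this equality is impossible.

(2) The function $Q$ of the domain $R\Omega$ is $Q(t/R^2,z/R)$. So we must show that it is nondecreasing in $R$. It is a product over the factors of $\Omega$, so it suffices to treat one ball. Let $\overline k^a_t(r,\rho)$ be the spherical mean of the heat kernel of the ball of radius $a$ in $\R^n$. We need
\begin{equation}\label{ratio}
\frac{\overline k_t^a(r,\rho)}{\overline k_t^b(r,\rho)}\le\frac{\overline k_t^a(0,0)}{\overline k_t^b(0,0)},\qquad 0\le r,\rho<a<b .
\end{equation}

Let $X$ and $Y$ be the moduli of independent Brownian motions with generator $\Delta$, with $X_0=r<r'=Y_0<a$. Let $\widetilde X,\widetilde Y$ be obtained by exchanging the two paths after they first meet. By the strong Markov property, $(\widetilde X,\widetilde Y)$ has the law of $(X,Y)$. Before the meeting $X<Y$. So, with maxima taken over $[0,t]$,
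$$
\{\max Y<a,\ \max X<b\}\subset\{\max\widetilde X<a,\ \max\widetilde Y<b\}.
$$
For bounded $h\ge0$ put $v_a(r)=\mathbb E_r[h(X_t);\max X<a]$. The exchange does not alter $h(X_t)h(Y_t)$, and therefore
$$
v_a(r')v_b(r)\le v_a(r)v_b(r').
$$
Letting $h$ concentrate at $\rho$, we find that the left-hand side of \eqref{ratio} is nonincreasing in $r$. By symmetry it is also nonincreasing in $\rho$. This proves \eqref{ratio}.
\end{proof}

\begin{Lemma}\label{Pi}
If $\Omega$ is a product of balls, $\Pi$ is log-concave on $(0,\infty)$.
\end{Lemma}

\begin{proof}
Since $\Pi$ is a product over the factors, by scaling it suffices to treat the unit ball of $\R^n$.

Suppose $n\ge2$. We derive a known formula for the maximum of a Bessel bridge, see \cite{PY}. For $\beta>0$, let $\psi$ be the radial solution of $\Delta\psi=\beta\psi$ in $\R^n$ with $\psi(0)=1$. The Green function of $-\Delta+\beta$ in the ball of radius $a$, with pole at $0$, is
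$$
\frac{\psi(r)}{|\mathbb S^{n-1}|}\int_r^a\frac{d\rho}{\rho^{n-1}\psi(\rho)^2}.
$$
The heat kernel of this ball at $(0,0)$ is $\gamma_t(0)\Pi(t/a^2)$. Differentiate at $a=1$ and use the product formula for Bessel functions:
$$
\int_0^\infty e^{-\beta t}\big(-2t\gamma_t(0)\Pi'(t)\big)dt=\frac1{|\mathbb S^{n-1}|\psi(1)^2}=\frac1{|\mathbb S^{n-1}|}\prod_{i\ge1}\Big(1+\frac\beta{\sigma_i}\Big)^{-2}.
$$
Here $\sigma_i$ are the radial Dirichlet eigenvalues. Hence $-\Pi'(t)=Ct^{n/2-1}h(t)$, where $h$ is the density of a convergent sum of independent exponential variables. Such a density is log-concave. Since $n\ge2$, the function $-\Pi'$ is log-concave, and so is $\Pi(t)=\int_t^\infty(-\Pi')$.

Suppose $n=1$. The method of images and the eigenfunction expansion give
$$
\Pi(t)=\sum_{i\in\mathbb Z}(-1)^ie^{-i^2/t}=\sqrt{4\pi t}\sum_{i\ge1\ \rm odd}e^{-i^2\tau},\qquad\tau=\frac{\pi^2t}4 .
$$
The first series gives $t^2\Pi''=2\sum_{i\ge1}(-1)^i\chi(i^2/t)$, with $\chi(y)=(y^2-2y)e^{-y}$. The function $\chi$ is positive and decreasing on $[4,\infty)$. So $\Pi''<0$ for $t\le1/4$.

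For $t\ge1/4$ we use the second series. The second derivative in $\tau$ of the logarithm of the sum is the variance of $i^2$ under the weights $e^{-i^2\tau}$. This variance is at most the mean of $(i^2-1)^2$. With $y_i=(i^2-1)\tau\ge(i^2-1)\pi^2/16$, we get
$$
\tau^2\frac{d^2}{d\tau^2}\log\Pi\le-\frac12+\sum_{i\ge3\ \rm odd}y_i^2e^{-y_i}<-\frac12+\frac15<0 ,
$$
because $y_3>4.9$, $y_5>14.7$, and so on.
\end{proof}

Gerhold and Simon \cite{GS} proved that $E_s(t^s)$ is log-concave, where $E_s$ is the Mittag-Leffler function. We need the analogue for the two-parameter function $E_{s,s}$.

\begin{Lemma}\label{E}
The function $E$ in \eqref{green} is log-concave on $(0,\infty)$.
\end{Lemma}

\begin{proof}
If $s=1$, then $E(t)=e^{\lambda t}$. Let $s<1$ and $a_i=1/\Gamma(si+s)$. Multiplying the series,
$$
t^2\big((E')^2-EE''\big)=\frac{s\,\Gamma(s)^2}2\sum_{n\ge1}(\lambda t^s)^n\sum_{i+j=n}a_ia_j\big(n-s(i-j)^2\big).
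$$
Fix $n\ge1$, and let $\langle\cdot\rangle$ denote the average over $i+j=n$ with weights $a_ia_j$. It suffices to prove that $\langle(i-j)^2\rangle\le n/s$.

Let
$$
d(x)=\frac{\Gamma(sx+s)}{\Gamma(sx)}=\frac s{\Gamma(1-s)}\int_0^\infty\frac{(1-e^{-sxy})\,e^{-sy}}{(1-e^{-y})^{1+s}}\,dy .
$$
The integral shows that $d(0)=0$, that $d$ is concave, and that $d'$ is positive and convex. Since $d(i)a_i=a_{i-1}$ for $i\ge1$, symmetry gives
$$
\sum_{i+j=n}a_ia_jd(i)(i-j)=\sum_{i+j=n-1}a_ia_j(i+1-j)=\sum_{i+j=n-1}a_ia_j=\sum_{i+j=n}a_ia_jd(i).
$$
Therefore $\langle(d(i)-d(j))(i-j)\rangle=\langle d(i)+d(j)\rangle$.

By the convexity of $d'$, the left-hand side is at least $d'(n/2)\langle(i-j)^2\rangle$. By the concavity of $d$, the right-hand side is at most $2d(n/2)$. Finally, the digamma function $\psi_0=\Gamma'/\Gamma$ is concave, so
$$
\frac{d'(x)}{d(x)}=s\big(\psi_0(sx+s)-\psi_0(sx)\big)\ge s^2\big(\psi_0(sx+1)-\psi_0(sx)\big)=\frac sx .
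$$
Hence $\langle(i-j)^2\rangle\le2d(n/2)/d'(n/2)\le n/s$.
\end{proof}

\end{document}
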